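\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\tM}{\widetilde M}
\newcommand{\tn}{\widetilde\nabla}

\begin{document}
\title[Rigidity and existence of totally umbilical hypersurfaces]{Rigidity and existence of totally umbilical hypersurfaces in $\Spinc$ manifolds with Killing spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the closed totally umbilical hypersurfaces of complete simply connected $\Spinc$ manifolds of dimension at least five with a Killing spinor, leaving aside totally geodesic ones when the spinor is parallel. Such a hypersurface bounds a ball of constant curvature, is a level of a warped product, or is a Sasakian hypersurface of a K\"ahler manifold. In particular, a complete Sasakian manifold with a complete totally geodesic hypersurface has constant curvature. In the K\"ahler case every closed Sasakian manifold occurs. If the Ricci curvature is nonnegative, however, the hypersurface bounds a flat ball or encloses an exceptional divisor. This follows from a sharp inequality which characterizes the geodesic balls of all complex space forms under a lower Ricci bound.
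\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Kowalski \cite{Kow}, totally umbilical hypersurfaces of Einstein manifolds have constant mean curvature. Gro\ss e and Nakad replaced the Einstein condition by the existence of an $\alpha$-Killing spinor for a $\Spinc$ structure, that is, a nonzero solution of $\tn_X\psi=\alpha X\cdot\psi$ with $\alpha\in\R\cup i\R$.

\begin{thm}[{\cite[Theorem 1.2]{GN}}]\label{GN}
In a $\Spinc$ manifold of dimension at least $5$ with an $\alpha$-Killing spinor, every connected totally umbilical hypersurface has constant mean curvature.
\end{thm}

For $\mathrm{Spin}$ manifolds they went on to prove that extrinsic hyperspheres (umbilical hypersurfaces of constant nonzero mean curvature) usually do not exist, as Jentsch, Moroianu and Semmelmann \cite{JMS} had done for special holonomy. These results rest on Koiso's theorem \cite{Koi}, which needs an Einstein metric. The $\Spinc$ class contains all K\"ahler and all Sasakian manifolds, whose metrics are in general neither Einstein nor analytic. It is therefore natural to ask which umbilical hypersurfaces exist there, and what they force on the ambient metric. Our main result is the following.

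\begin{thm}\label{main}
Let $\tM^{m+1}$, $m+1\geq5$, be a complete simply connected $\Spinc$ manifold with an $\alpha$-Killing spinor. Let $M$ be a closed connected embedded totally umbilical hypersurface, assumed not to be totally geodesic if $\alpha=0$. Then one of the following holds.
\begin{enumerate}[(i)]
\item $M$ bounds a domain isometric to a geodesic ball of the simply connected space form of curvature $4\alpha^2$.
\item $\alpha\in i\R\setminus\{0\}$, $\tM=(\R\times F,\,dt^2+e^{4|\alpha|t}g_F)$, and $M$ is a level $\{t\}\times F$.
\item $\alpha=0$, $\tM$ is K\"ahler, and $M$ is homothetic to a Sasakian manifold.
\end{enumerate}
\end{thm}

Watanabe \cite{Wat} (see also \cite{Yam}) proved that a complete umbilical hypersurface of constant mean curvature in a Sasakian manifold is intrinsically a round sphere. We show that the ambient metric is determined as well, without any curvature hypothesis.

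\begin{thm}\label{sasaki}
Let $\tM$ be a complete connected Sasakian manifold of dimension at least $5$, and let $M$ be a complete connected two-sided immersed totally umbilical hypersurface. Then $M$ is the boundary of an isometrically immersed geodesic ball of the unit sphere. If $M$ is totally geodesic, then $\tM$ has constant curvature $1$.
\end{thm}

Case (iii) behaves differently. In \cite{JMS} the authors note that they lack examples of extrinsic hyperspheres in complete K\"ahler manifolds. In fact the Sasakian condition is the only restriction.

\begin{thm}\label{exist}
Every closed connected Sasakian manifold of dimension at least $5$ is an extrinsic hypersphere of a complete K\"ahler manifold.
\end{thm}

Rigidity returns under a Ricci bound, and it holds for a larger class of hypersurfaces. Let $M$ be the boundary of a K\"ahler domain, with outer normal $\nu$ and shape operator $A=\tn\nu$. Put $W=J\nu$, $D=TM\cap W^\perp$ and $\beta=g(AW,W)$. We call $M$ \emph{Levi-umbilical}, with Levi curvature $\lambda\in C^\infty(M)$, if
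\[
g(AX,X)+g(AJX,JX)=2\lambda|X|^2\qquad\text{for all }X\in D .
\]
An umbilical hypersurface has $\lambda=\beta=H$. A geodesic sphere in the complex space form of holomorphic sectional curvature $4\kappa$ is Levi-umbilical with $\beta=\lambda-\kappa/\lambda$.

\begin{thm}\label{comp}
Let $\Omega$ be a compact connected smooth domain in a K\"ahler manifold of complex dimension $n\geq3$, with nonempty Levi-umbilical boundary $M$ and $\lambda>0$. Assume that the interior of $\Omega$ contains no compact complex hypersurface, and that $\Ric\geq2(n+1)\kappa\,g$ on $\Omega$ for some $\kappa\in\R$. Then
\[
\int_M\frac1{\lambda^2}\Big(\beta-\lambda+\frac\kappa\lambda\Big)\leq0 .
\]
Equality holds if and only if $\Omega$ is holomorphically isometric to a geodesic ball of the simply connected complex space form of holomorphic sectional curvature $4\kappa$.
\end{thm}

As an application we obtain a K\"ahler counterpart of Koiso's theorem.

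\begin{cor}\label{koiso}
Let $X$ be a connected K\"ahler manifold of complex dimension $n\geq3$ which is compact, or complete with $\Ric\geq0$. A closed connected embedded extrinsic hypersphere in $X$ bounds a compact domain $\Omega$ on its convex side. If $\Ric\geq0$ on $\Omega$, or if the scalar curvature is a nonnegative constant on $\Omega$, then $\Omega$ is a Euclidean ball or contains a compact complex hypersurface.

In particular, on a projective manifold of dimension at least $3$ and Picard number one, a K\"ahler metric of positive Ricci curvature or of constant positive scalar curvature has no closed embedded extrinsic hypersphere.
\end{cor}

Both alternatives occur (Example~\ref{blowup}). We also show that Theorem~\ref{GN} does not extend to imaginary Killing spinors in dimension $3$, a case included in the statement of \cite[Theorem 1.2]{GN} (Example~\ref{three}).

Theorem~\ref{main} is proved by recovering the ambient metric from the flow of a Killing field through $M$. For Theorem~\ref{comp} we show that the torsion function of $\Omega$ is a K\"ahler potential, and then integrate a weighted Bochner identity. The use of the torsion function goes back to Reilly \cite{Rei}. Its complex version is due to Martino and Montanari \cite{MM} and, on general K\"ahler manifolds, to Wang \cite{Wang}; Proposition~\ref{pot} gives a class of domains where Wang's inequality is an equality. The Levi-umbilical boundary condition appears in the work of Guedj, Kolev and Yeganefar on K\"ahler--Einstein fillings \cite{GKY}. Our results do not settle the harder Alexandrov problem for hypersurfaces of constant mean curvature in Sasakian spaces such as the Heisenberg group.

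\section{Preliminaries}

Let $M$ be a hypersurface with unit normal $\nu$. It is totally umbilical if $\tn_X\nu=HX$ for all $X\in TM$, and then
\begin{equation}\label{gauss}
\tn_XY=\nabla_XY-Hg(X,Y)\nu .
\end{equation}
When $H$ is constant we choose $\nu$ so that $H\geq0$. We identify vectors and $1$-forms by the metric, and $\Delta=\operatorname{tr}\Hess$. We use twice that $\gamma\wedge\sigma=0$ implies $\gamma=0$ when $\gamma$ is a $1$-form and $\sigma$ is a $2$-form of rank at least $4$.

\medskip
\textbf{Manifolds with Killing spinors.} Let $\tM$ be a complete simply connected $\Spinc$ manifold with an $\alpha$-Killing spinor. We need the following known facts.
\begin{enumerate}[(a)]
\item If $\alpha=0$, then $\tM=K\times S$, where $K$ is K\"ahler and $S$ is $\mathrm{Spin}$ with a parallel spinor, hence Ricci-flat. Either factor may be a point \cite{Mor}.
\item If $\alpha=\pm\frac12$, then $\tM$ is Sasakian, or it is $\mathrm{Spin}$ with an $\alpha$-Killing spinor \cite{Mor}.
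\item If $\alpha=\pm\frac i2$, then $\tM=(\R\times F,\,dt^2+e^{2t}g_F)$, where $F$ is a complete $\Spinc$ manifold with a parallel spinor \cite{GN15}.
\item If $\tM$ is $\mathrm{Spin}$ with an $\alpha$-Killing spinor, every umbilical hypersurface $M^m$ is Einstein with scalar curvature $m(m-1)(H^2+4\alpha^2)$ \cite[Corollary 6.1]{GN}. If this number is positive, $\tM$ has constant curvature by Koiso's theorem \cite[Theorem B]{Koi}.
\end{enumerate}
Theorem~\ref{GN} will only be used for $\alpha=0$.

\medskip
\textbf{K\"ahler manifolds.} We set $\omega=g(J\cdot,\cdot)$ and $d^cu=J\nabla u$. Thus $dd^cu=2\omega$ if and only if the $J$-invariant part of $\Hess u$ equals $g$. On a real hypersurface let $\eta$ be the $1$-form dual to $W=J\nu$. Then
\begin{equation}\label{deta}
d\eta(X,Y)=g(JAX,Y)-g(JAY,X).
\end{equation}
An extrinsic hypersphere of a K\"ahler manifold is Sasakian for the metric $H^2g$; see \cite{YNK,JMS}.

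\section{Totally umbilical hypersurfaces and unit Killing fields}

In this section $\tM^{m+1}$ is complete and $\xi$ is a unit vector field which is either parallel ($c=0$) or the Reeb field of a Sasakian structure ($c=1$). In both cases $\Phi=\tn\xi$ is skew-symmetric, $\Phi\xi=0$, $\Phi^2=-c$ on $\xi^\perp$, and
\[
(\tn_X\Phi)Y=c\,\big(g(\xi,Y)X-g(X,Y)\xi\big).
\]
Along a two-sided umbilical hypersurface $M$ we write $\xi=V+f\nu$ with $V$ tangent. We put $U=\Phi\nu$, which is tangent, and denote by $\varphi X$ the tangential part of $\Phi X$.

\begin{lemma}\label{ids}
On $M$ we have
\begin{gather}
\nabla f=HV-U,\qquad \nabla_XV=\varphi X-fHX,\qquad \nabla_XU=cfX+H\varphi X,\label{first}\\
|\nabla f|^2=(c+H^2)(1-f^2).\label{grad}
\end{gather}
If $c=1$ and $m+1\geq5$, then $H$ is locally constant. If $H$ is constant, then
\begin{equation}\label{obata}
\Hess f=-(c+H^2)f\,g .
\end{equation}
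\end{lemma}

\begin{proof}
Differentiating $f=g(\xi,\nu)$, $V=\xi-f\nu$ and $U=\Phi\nu$ gives \eqref{first}. Since $|V|^2=1-f^2$, $|U|^2=c(1-f^2)$ and $g(U,V)=0$, we get \eqref{grad}. For constant $H$, equation \eqref{obata} follows from \eqref{first}.

Let $c=1$ and $\sigma=g(\varphi\,\cdot,\cdot)$. By \eqref{first}, $dV=2\sigma$ and $dU=2H\sigma$, so $dH\wedge\sigma=0$. Where $f\neq0$, the tangent space of $M$ is transverse to $\xi$ and $\sigma$ has rank $m\geq4$. This set is dense by \eqref{grad}, so $dH=0$.
\end{proof}

Let $\tM_0$ be $\R^{m+1}$ with a unit parallel field $\xi_0$ if $c=0$, and $\mathbb S^{m+1}$ with the Hopf field $\xi_0$ if $c=1$. For a constant $H\geq0$ with $c+H^2>0$, let $B_0\subset\tM_0$ be a closed geodesic ball whose boundary $M_0$ has mean curvature $H$ for the outer normal $\nu_0$. Lemma~\ref{ids} applies to $M_0$, and we mark its data by the index $0$.

\begin{prop}\label{fill}
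Let $\iota\colon M^m\to\tM$, $m\geq2$, be a complete connected two-sided umbilical hypersurface with constant $H\geq0$ and $c+H^2>0$. Then there are an isometry $I\colon M_0\to M$ and an isometric immersion $\Psi\colon B_0\to\tM$ with $\Psi|_{M_0}=\iota\circ I$ and $\Psi_*\nu_0=\nu$.

If $\tM$ is simply connected and $M$ is embedded, then $\Psi$ is an embedding.
\end{prop}

\begin{proof}
\emph{Step 1: the data on $M$ are those of the model.}
Put $k^2=c+H^2$. By \eqref{grad} and \eqref{obata}, $f$ is not constant. Obata's theorem \cite{Ob} shows that $M$ is a round sphere of curvature $k^2$. Together with \eqref{grad}, it gives $f=\cos(k\operatorname{dist}(p,\cdot))$ for some $p\in M$. At $p$ we have $\xi=\nu$, $V=0$ and $\varphi^2=-c$. The same holds at the corresponding point $p_0\in M_0$. Hence there is an isometry $I\colon M_0\to M$ with $I(p_0)=p$ whose differential at $p_0$ intertwines $\varphi_0$ and $\varphi$.

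Identify $M$ with $M_0$ by $I$. Then $f=f_0$. By \eqref{first}, $V-V_0$ is a Killing field which vanishes at $p$ together with its covariant derivative. So $V=V_0$.

\emph{Step 2: flowing out.}
Let $\theta_t$ and $\theta^0_t$ be the flows of $\xi$ and $\xi_0$. They are complete flows of isometries. An orbit of $\xi_0$ which meets the interior of $B_0$ meets it in one open arc, and enters it transversally. For $c=1$ this is because $B_0=\{q:\langle q,e\rangle\geq a\}$ with $a\geq0$, and $\langle q,e\rangle$ has the form $b\cos(t-t_0)$ along an orbit. Thus $(x,t)\mapsto\theta_t^0(x)$ is a diffeomorphism from a set
\[
\{(x,t): x\in M_0,\ f(x)<0,\ 0<t<\ell(x)\}
\]
onto the interior of $B_0$. Define $\Psi(\theta^0_t(x))=\theta_t(\iota(x))$.

In the coordinates $(x,t)$, the metric of $B_0$ and the metric $\Psi^*\widetilde g$ are both equal to
\[
g+V\otimes dt+dt\otimes V+dt^2 .
\]
So $\Psi$ is a local isometry on the interior of $B_0$. It commutes with the exponential maps at the centre. As $\tM$ is complete, $\Psi$ therefore extends to an isometric immersion of the closed ball.

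\emph{Step 3: the boundary values.}
On $\{f<0\}$ we have $\Psi=\iota$ by continuity. There also $\Psi_*\nu_0=\nu$, since both vectors are unit normals having negative scalar product with $\xi$. Now $\iota$ and $\Psi|_{M_0}$ are isometric immersions of $M_0$, both umbilical with mean curvature $H$. By \eqref{gauss}, the image $\gamma$ of a unit speed geodesic under either map satisfies
\[
\tn_{\dot\gamma}\dot\gamma=-H\nu,\qquad \tn_{\dot\gamma}\nu=H\dot\gamma .
\]
Apply uniqueness for this system to the geodesics issuing from a point of $\{f<0\}$. The two maps and their normals then agree on all of $M_0$.

\emph{Step 4: embeddedness.}
If $\tM$ is simply connected and $M$ is embedded, then $M$ splits $\tM$ into open sets $\Omega_-$ and $\Omega_+$, with $\nu$ pointing into $\Omega_+$. The number of preimages under $\Psi$ is a constant $d$ on $\Omega_+$ and is $d+1$ on $\Omega_-$. If $d=0$, then $\Psi$ is a diffeomorphism onto $\overline{\Omega_-}$. If $d>0$, then $\Psi$ is onto, so $\tM$ is compact, simply connected and of constant curvature $c$. It is then the unit sphere and $\Psi$ is the restriction of an isometry, which is incompatible with $d>0$.
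\end{proof}

\section{Differential forms on K\"ahler domains with Levi-umbilical boundary}

Throughout this section $\Omega$ is a compact connected smooth K\"ahler domain of complex dimension $n\geq3$. Its boundary $M$ is nonempty and Levi-umbilical with $\lambda>0$, and its interior contains no compact complex hypersurface.

\begin{lemma}\label{prim}
There is a $1$-form $\Lambda$ on $\Omega$ with $d\Lambda=\omega$ whose pull-back to $M$ is $\eta/(2\lambda)$.
\end{lemma}

\begin{proof}
By \eqref{deta}, the restriction of $d\eta$ to $D$ is $J$-invariant and $d\eta(X,JX)=2\lambda|X|^2$. So $d\eta=2\lambda\omega$ on $D$. Put $\vartheta=\eta/(2\lambda)$. The closed form $d\vartheta-\omega|_M$ vanishes on $D$, so it equals $\vartheta\wedge\gamma$ for a $1$-form $\gamma$. Differentiating and restricting to $D$ gives $\omega\wedge\gamma=0$ on $D$. Since $\dim D\geq4$, we get $\gamma|_D=0$ and hence $d\vartheta=\omega|_M$.

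The pair $(\omega,\vartheta)$ thus defines a class in $H^2(\Omega,M;\R)\cong H_{2n-2}(\Omega;\R)$. It suffices to prove that this group is zero. Indeed, then $\omega=d\Lambda'$ with $\Lambda'|_M-\vartheta=d\phi$, and we take $\Lambda=\Lambda'-d\phi$ after extending $\phi$ to $\Omega$.

The boundary is strictly pseudoconvex. By Grauert's theorem \cite{Gra}, the interior of $\Omega$ has a maximal compact analytic subset $E$ without isolated points, possibly empty, and contracting the components of $E$ to points gives a Stein space $Y$ of dimension $n$. By Narasimhan's theorem \cite{Nar}, $H_k(Y;\R)=0$ for $k>n$. So $H_k(\Omega,E;\R)=0$ for $k>n$. As $2n-2>n$, the map $H_{2n-2}(E;\R)\to H_{2n-2}(\Omega;\R)$ is onto. By hypothesis $\dim_\C E\leq n-2$, so both groups vanish.
\end{proof}

\begin{prop}\label{pot}
The solution of $\Delta u=2n$, $u|_M=0$, satisfies
\[
dd^cu=2\omega\ \text{ in }\Omega,\qquad \partial_\nu u=1/\lambda\ \text{ on }M .
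\]
In particular $\operatorname{vol}(\Omega)=\frac1{2n}\int_M\lambda^{-1}$.
\end{prop}

\begin{proof}
Let $\mu=2\Lambda-d^cu$ and $\rho=d\mu=2\omega-dd^cu$. Since $\Delta u=2n$, the real $(1,1)$-form $\rho$ is primitive. Hence
\[
\rho\wedge\rho\wedge\omega^{n-2}=-(n-2)!\,|\rho|^2\,d\mathrm{vol} .
\]
On $M$ we have $\mu=h\eta$ with $h=1/\lambda-\partial_\nu u$, and so
$\mu\wedge d\mu=h^2\eta\wedge d\eta=2\lambda h^2\,\eta\wedge\omega$.
The boundary volume form is $\eta\wedge\omega^{n-1}/(n-1)!$. Stokes' theorem therefore gives
\[
-\int_\Omega|\rho|^2=2(n-1)\int_M\lambda h^2 .
\]
Thus $\rho=0$ and $h=0$. The volume formula follows by integrating $\Delta u$.
\end{proof}

For $\kappa\in\R$ we put $Z=\nabla u$ and
\[
T=\Hess u-g-\kappa\,(Z\otimes Z-JZ\otimes JZ).
\]

\begin{lemma}\label{boch}
We have
\begin{equation}\label{key}
\int_\Omega e^{-2\kappa u}\Big(|T|^2+\Ric(Z,Z)-2(n+1)\kappa|Z|^2\Big)
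=-\int_M\frac1{\lambda^2}\Big(\beta-\lambda+\frac\kappa\lambda\Big).
\end{equation}
\end{lemma}

\begin{proof}
By Proposition~\ref{pot}, the symmetric endomorphism $Q=\Hess u-g$ anticommutes with $J$. So does $T$. Since $\Delta u$ is constant, $\dv Q=\Ric(Z)$. Moreover $\dv(JZ)=0$, so
\begin{align*}
\dv(Z\otimes Z)&=(2n+1)Z+QZ,\\
\dv(JZ\otimes JZ)&=\nabla_{JZ}JZ=J(JZ+QJZ)=-Z+QZ .
\end{align*}
Therefore $\dv T=\Ric(Z)-2(n+1)\kappa Z$. As $T$ is trace-free and $T(JZ,JZ)=-T(Z,Z)$, we also have $\langle T,\Hess u\rangle=|T|^2+2\kappa\,T(Z,Z)$. These two formulas show that the integrand on the left of \eqref{key} equals $\dv(e^{-2\kappa u}\,TZ)$.

On $M$ we have $u=0$, $Z=\nu/\lambda$ and $\Hess u(W,W)=\beta/\lambda$. Hence
\[
T(Z,\nu)=-\frac1\lambda T(W,W)=-\frac1\lambda\Big(\frac\beta\lambda-1+\frac\kappa{\lambda^2}\Big),
\]
and \eqref{key} follows from the divergence theorem.
\end{proof}

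\begin{lemma}\label{ball}
If $T=0$, then $\Omega$ is holomorphically isometric to a geodesic ball of the simply connected complex space form of holomorphic sectional curvature $4\kappa$.
\end{lemma}

\begin{proof}
At a critical point of $u$ we have $\Hess u=g$, so every critical point is a nondegenerate minimum. The flow of $-Z$ preserves $\Omega$, since $Z$ points outwards along $M$. The basins of the minima are open and disjoint and cover $\Omega$. So there is exactly one critical point $o$.

From $T=0$ we get $d|Z|^2=2(1+\kappa|Z|^2)\,du$. Integrating along flow lines from $o$ shows that $|Z|=G(u)$ for a function $G$, with $G(s)^2\sim2(s-u(o))$ as $s\to u(o)$. Define $r=\int_{u(o)}^uG(s)^{-1}ds$. Then $|\nabla r|=1$ away from $o$, and the flow line of $-\nabla r$ starting at $x$ reaches $o$ in time $r(x)$. Hence $r$ is the distance to $o$ in $\Omega$, the boundary is a level $\{r=r_0\}$, and $\exp_o$ maps the closed ball of radius $r_0$ diffeomorphically onto $\Omega$.

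Write $Z=w(r)\nabla r$. The equation $T=0$ becomes
\[
w'=1+\kappa w^2,\quad w(0)=0,\qquad
\Hess r=\frac1w\,(g-dr\otimes dr)-\kappa w\;d^cr\otimes d^cr .
\]
In a parallel unitary frame along a radial geodesic, this is the Hessian of the distance function of the complex space form. The normal Jacobi fields $Y$ with $Y(0)=0$ satisfy $Y'=(\Hess r)Y$, so they agree with those of the model. The exponential maps at the centres therefore identify both the metrics and the complex structures.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{sasaki} and \ref{comp}}

\begin{proof}[Proof of Theorem~\ref{sasaki}]
By Lemma~\ref{ids}, $H$ is constant, and the first claim is Proposition~\ref{fill} with $c=1$. If $H=0$, then $B_0$ is a hemisphere, and the proposition applies to both $\nu$ and $-\nu$. So $M$ is a unit sphere, and the map $(x,t)\mapsto\exp(t\nu(x))$ pulls $\widetilde g$ back to $dt^2+\cos^2t\,g$ for $|t|\leq\pi/2$. It thus defines a local isometry $\mathbb S^{m+1}\to\tM$. This is a covering, because the sphere is complete.
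\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The hypersurface is two-sided because $\tM$ is simply connected. After scaling, one of the cases (a), (b), (c) of Section~2 applies.

\emph{Case 1: $\alpha=\pm\frac12$.}
If $\tM$ is Sasakian, Lemma~\ref{ids} and Proposition~\ref{fill} give (i). Otherwise $\tM$ is the unit sphere by (d), and (i) is classical.

\emph{Case 2: $\alpha=0$.}
By Theorem~\ref{GN}, $H$ is a positive constant. Write $\tM=K\times S$ as in (a). If $S$ is a point, we are in case (iii). If $K$ is a point, $\tM$ is flat by (d), and (i) holds. Suppose that both factors have positive dimension. We show that $S$ is flat.

We begin with the cone argument of \cite[Section 3.5]{JMS}. By \eqref{gauss}, the bundle $T\tM|_M$ with its connection is isomorphic to the tangent bundle of the cone $dr^2+r^2H^2g$ along $\{r=1/H\}$. Radial parallel transport extends the splitting $TK\oplus TS$ to a parallel splitting on the cone. A reducible cone over a complete manifold is flat by Gallot's theorem \cite{Gal}. Hence $\widetilde R(X,Y)=0$ for all $X,Y\in TM$.

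The $K$-component of $\nu$ is not identically zero. Otherwise $TK\subset TM$ and $HX=\tn_X\nu\in TS$ for $X\in TK$, contrary to $H\neq0$. Where this component is nonzero, the projection $M\to S$ is a submersion. So the curvature of $S$ vanishes on an open set. A Ricci-flat metric is real analytic, and thus $S$ is a Euclidean space. In particular $\tM$ has a unit parallel vector field, and Proposition~\ref{fill} with $c=0$ gives (i).

\emph{Case 3: $\alpha=\pm\frac i2$.}
With $y=e^{-t}$ we have $\widetilde g=y^{-2}\hat g$, where $\hat g=dy^2+g_F$. The manifold $(\R\times F,\hat g)$ is complete and simply connected, and it carries a parallel $\Spinc$ spinor. Umbilicity is conformally invariant, so $M$ is umbilical for $\hat g$. Its mean curvature $\hat H$ is constant by Theorem~\ref{GN} with $\alpha=0$.

If $\hat H=0$, then $y|_M$ has vanishing Hessian and is constant, as $M$ is closed. This is case (ii). If $\hat H\neq0$, Proposition~\ref{fill} with $\xi=\partial_y$ shows that $M$ bounds a Euclidean ball for $\hat g$. On this ball $y$ is an affine function with unit gradient. It is positive on the boundary, hence everywhere on the ball. With the metric $y^{-2}\hat g$, the ball is therefore a geodesic ball in the half-space model of hyperbolic space, and (i) holds.
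\end{proof}

\begin{proof}[Proof of Theorem~\ref{comp}]
The left side of \eqref{key} is nonnegative, which proves the inequality. Equality forces $T=0$, and Lemma~\ref{ball} applies. Conversely, geodesic balls of the model satisfy $\beta=\lambda-\kappa/\lambda$.
\end{proof}

The next two examples concern the limits of Theorems~\ref{sasaki} and~\ref{GN}.

\begin{example}
For $H\neq0$, Theorem~\ref{sasaki} says nothing about the metric far from the ball. A ball of radius $r<\pi/2$ in $\mathbb S^{2n+1}$ projects onto a ball of radius $r$ in $\C P^n$. Deform the Sasakian structure by adding $d^c\phi$ to the contact form, where $\phi\not\equiv0$ is a small function on $\C P^n$ supported outside the closure of the latter ball. The ball in $\mathbb S^{2n+1}$ is unchanged. The new metric does not have constant curvature, for otherwise its transverse K\"ahler metric would be analytic and $dd^c\phi$ would vanish.
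\end{example}

\begin{example}\label{three}
The warped product $(\R_+\times\mathbb S^2,\ y^{-2}(dy^2+g_{\mathbb S^2}))$ carries an imaginary $\Spinc$ Killing spinor, because $\mathbb S^2$ carries a parallel one \cite{GN15}. By \cite{ST}, the product $\R\times\mathbb S^2$ contains umbilical surfaces with nonconstant mean curvature $\hat H$. Translate a bounded piece of such a surface into $\{y>0\}$. It is umbilical for the warped metric, with mean curvature $H=y\hat H-\hat g(\partial_y,\hat\nu)$. By \eqref{first} we have $dH=y\,d\hat H$, so $H$ is not constant.
\end{example}

\section{Extrinsic hyperspheres in K\"ahler manifolds}

\begin{proof}[Proof of Corollary~\ref{koiso}]
Orient $M$ so that $H>0$. Suppose first that $X$ is compact, and let $a\in H^1(X;\R)$ be Poincar\'e dual to $M$. By \eqref{deta}, $\omega|_M=d\eta/(2H)$ is exact. So every closed $1$-form $b$ satisfies
\[
\int_Xa\wedge b\wedge\omega^{n-1}=\pm\int_Mb\wedge\omega^{n-1}=0 .
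\]
The hard Lefschetz theorem gives $a=0$, and $M$ separates $X$.

Suppose next that $X$ is complete with $\Ric\geq0$. Geodesics leaving $M$ in the direction $-\nu$ have a focal point within distance $1/H$. If $M$ separates, the side which they enter is therefore compact. If $M$ did not separate, a lift of $M$ to an infinite cyclic cover would separate it into two noncompact parts, contradicting the same argument.

So $M$ bounds a compact domain $\Omega$ with outer normal $\nu$. Assume that $\Omega$ contains no compact complex hypersurface. (Such a hypersurface cannot touch the strictly pseudoconvex boundary.) Since $\lambda=\beta=H$, identity \eqref{key} with $\kappa=0$ reads
\[
\int_\Omega|T|^2+\int_\Omega\Ric(Z,Z)=0 .
\]
If $\Ric\geq0$, then $T=0$. Now let the scalar curvature be a constant $s\geq0$. Then $\dv\Ric=0$. Also $\langle\Ric,\Hess u\rangle=s$, because $\Ric$ is $J$-invariant and $dd^cu=2\omega$. Integrating $\dv(u\Ric(Z))$ gives
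\[
\int_\Omega\Ric(Z,Z)=-s\int_\Omega u\geq0,
\]
since $u\leq0$. Again $T=0$. In both cases $\Omega$ is a Euclidean ball by Lemma~\ref{ball}.

Finally, let $X$ be projective of Picard number one. A compact complex hypersurface $E\subset\Omega$ would be ample, so $X\setminus E$ would carry a strictly plurisubharmonic function. Its maximum on the closure of $X\setminus\Omega$ would be attained at a point of $M$. This is impossible, since by strict pseudoconvexity that closure contains a holomorphic disc centred at this point. A Euclidean ball is excluded by the positivity of the curvature.
\end{proof}

\begin{example}\label{blowup}
The divisor in Corollary~\ref{koiso} can occur. Let $X$ be the blow-up of $\C P^n$ at a point. Yau's theorem \cite{Yau}, applied to invariant data, gives a $\mathrm U(n)$-invariant K\"ahler metric on $X$ with $\Ric>0$. The principal orbits are strictly pseudoconvex spheres around the exceptional divisor. By invariance, their shape operator equals a constant $\lambda>0$ on $D$ and a constant $\beta$ on $W$. The circle generated by $W$ collapses at both singular orbits, while $D$ does not. So $\lambda$ stays bounded and $\beta$ runs from $+\infty$ to $-\infty$. Some orbit has $\beta=\lambda$ and is an extrinsic hypersphere.
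\end{example}

The last proof uses a standard gluing of K\"ahler forms on resolutions of cones; compare \cite{vC}.

\begin{proof}[Proof of Theorem~\ref{exist}]
The K\"ahler cone over $M$, with its vertex $o$ added, is a normal affine variety $C\subset\C^N$ \cite{vC}. Its K\"ahler form is $\frac14dd^cr^2$. By Hironaka's theorem \cite{Hir} there is a resolution $\pi\colon Y\to C$, biholomorphic away from $o$, and a divisor $E$ supported in $\pi^{-1}(o)$ such that $\mathcal O(-E)$ is relatively ample. (If $C$ is smooth, blow up $o$.)

This bundle is trivial away from $\pi^{-1}(o)$. It therefore has a Hermitian metric whose curvature form $\Theta_0$ is supported in $\{r<\frac12\}$ and satisfies $\Theta_0+a\,dd^c|z|^2>0$ on $\{r\leq\frac12\}$ for some large $a$. Here $z$ denotes the coordinates of $\C^N$.

Choose a cut-off function $\chi$ equal to $1$ near $\{r\leq\frac12\}$ and supported in $\{r<\frac34\}$. Choose a smooth convex nondecreasing function $h$ which is constant near $0$ and satisfies $h(s)=s$ for $s\geq\frac14$. Put
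\[
\omega=\tfrac14dd^ch(r^2)+\varepsilon\big(\Theta_0+a\,dd^c(\chi|z|^2)\big).
\]
The first term is smooth and semipositive on $Y$, and it is the cone form on $\{r\geq\frac12\}$. The second term is positive on $\{r\leq\frac12\}$ and vanishes on $\{r\geq\frac34\}$. For small $\varepsilon>0$, the form $\omega$ is thus a complete K\"ahler form which is conical on $\{r\geq\frac34\}$. The level $\{r=1\}$ is isometric to $M$ and umbilical with $H=1$.
\end{proof}

If $M$ is simply connected, so is $Y$, because $\pi_1(Y\setminus\pi^{-1}(o))\to\pi_1(Y)$ is onto. Hence every closed simply connected Sasakian manifold of dimension at least $5$ occurs in case (iii) of Theorem~\ref{main}.

\end{document}
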